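\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{defi}[tm]{Definition}
\newtheorem{setup}[tm]{Set-up}

\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\w}[1]{\widetilde{#1}}
\newcommand{\m}[1]{\mathcal{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title[Compactification by homogenization]{Compactifying Dolbeault moduli spaces \\ by homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of de Cataldo's theorem on the relative projective compactification of Dolbeault moduli spaces and of their Hitchin morphisms. Both the compactification and, in the smooth case, its simultaneous resolution are obtained by taking Proj of explicit graded algebras.
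\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This paper gives a short proof of Theorem \ref{main}, which is due to M.~A.~de Cataldo \cite[Theorem 3.1.1]{dC}. The theorem extends the Hitchin morphism $M\to A$, for a reductive group and a smooth projective family $X/S$, to a morphism $\ov M\to \ov A$ of projective $S$-varieties. When $M$ and $A$ are smooth over $S$, it also resolves all the fibers of $\ov M/S$, and of its boundary, simultaneously. Remark \ref{earlier} reviews earlier work and the ideas we borrow. In \S\ref{comparison} we check that our compactification is the one of \cite{dC}.

The original proof defines $\ov M$ as a quotient by $\Gm$. The quotient exists and is proper by a theorem of Simpson \cite[\S11]{Si3}, whose detailed proof over a general base fills the larger part of \cite{dCZ}. Projectivity then comes from Kempf's descent lemma and a fiberwise ampleness test, the orbifold charts from Sumihiro's theorem, and the resolution from Bergh's destackification theorem \cite[Theorem 1.2]{Be}. We replace these tools by two elementary constructions, and we use no stability analysis for the $\Gm$-action and no resolution theorem.

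The first construction, in \S\ref{construction}, is homogenization. We write $M=\Proj_A R$, adjoin to $R$ a variable $z$ of weight one, and take Proj over $\ov A$. The result is projective by its definition, and parts (1)--(5) of the theorem can be read off from its affine charts.

The second construction, in \S\ref{resolution}, is truncation. Let $Y$ be the quotient of a smooth $S$-variety $\Spec_Y\bigoplus_{j\in\mathbb Z}\m B_j$ by $\Gm$, and let $d>1$ be the largest order of a stabilizer. We keep only the subalgebra generated by the $\m B_j$ with $j<d$, and take Proj. In the local coordinates of \S\ref{slice}, this replaces $\m O_S[x,u^{\pm1}]$ by $\m O_S[x,u]$. Smoothness is preserved and $d$ drops, so that fewer than $d$ steps resolve $Y$ over $S$.

What we need about Higgs bundles is collected in \S\ref{review}. It comes from Simpson's foundational papers and is the same input as in \cite{dC}.

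One word of the original statement needs a precise reading. The square formed by the boundaries is Cartesian up to nilpotents. Remark \ref{nilp} shows that, for $SL_2$, no compactification with the other stated properties makes it Cartesian as a square of schemes.

\subsection{Notation}\label{notation}$\;$

Varieties are separated $\mathbb C$-schemes of finite type, possibly reducible or non-reduced, and points are closed points. A morphism is projective if it is proper and admits a relatively ample line bundle; such morphisms are stable under composition. An orbifold is a variety that is locally the quotient of a nonsingular variety by a finite group. An open subset of an $S$-variety is \emph{$S$-dense} if it is dense in every fiber over $S$. Finitely many effective Cartier divisors on a smooth $S$-variety have \emph{simple normal crossings over $S$} if, at each point, the equations of those passing through it are part of a system of \'etale coordinates over $S$.

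The grading defined by a $\Gm$-action is called the \emph{weight}. If $f$ is a homogeneous element of a ring $B$ graded by weight, then $B_{(f)}$ is the weight zero part of $B_f$. We use three textbook facts.

\begin{enumerate}
\item[(F1)] If $B$ is a finitely generated $\mathbb Z$-graded $\mathbb C$-algebra, then $B_0$ and $B_{\geq0}$ are finitely generated, and each $B_j$ is a finite $B_0$-module (Gordan's lemma).
\item[(F2)] If $\m R$ is a quasi-coherent $\mathbb N$-graded algebra of finite type on a variety $Y$, with $\m R_0=\m O_Y$, then $\Proj_Y\m R\to Y$ is projective \cite[\S3.1, \S5.5]{EGA}.
\item[(F3)] If $h:M\to A$ is a proper morphism of varieties and $L$ is $h$-ample, then the $\m O_A$-algebra $\m O_A\oplus\bigoplus_{k>0}h_*L^{k}$ is of finite type and its Proj is $M$ \cite[Tags 0B5T, 0C6J]{St}.
\end{enumerate}

\section{Dolbeault moduli spaces: review}\label{review}

\subsection{The moduli space and the Hitchin morphism}\label{moduli}$\;$

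\begin{setup}\label{setup}
We fix a complex reductive group $G$ and a smooth projective morphism of varieties $X\to S$. We denote by $M=M(G)$ the relative Dolbeault moduli space of \cite{Si2}, and by $h:M\to A=A(G)$ its Hitchin morphism.
\end{setup}

The morphism $h$ evaluates on the Higgs field a set of homogeneous generators of $\mathbb C[\mathfrak g]^G$, of degrees $d_j>0$. Its target represents the functor $T\mapsto\bigoplus_j H^0(X_T,\Sym^{d_j}\Omega^1_{X_T/T})$, and has the form
\[
A=\Spec_S\m A,\qquad \m A=\Sym_{\m O_S}\Big(\bigoplus\nolimits_j\m Q_j\Big),
\]
with $\m Q_j$ coherent. The group $\Gm$ acts trivially on $S$, on $M$ by scaling the Higgs field, and on $A$ by giving $\m Q_j$ the weight $d_j$. The morphism $h$ is equivariant.

We quote the following results of Simpson.

\begin{enumerate}
\item[(S1)] For $G=GL_n$, the space $M$ is constructed as a GIT quotient $q:Q\to M$ by $SL(V)$. Here $Q$ represents the triples $(\m E,\varphi,\alpha)$, where $(\m E,\varphi)$ is a family of semistable rank $n$ Higgs bundles with vanishing Chern classes on $p:X_T\to T$, and $\alpha:V\otimes\m O_T\to p_*\m E(\ell)$ is an isomorphism. The polarization is $\lambda=\det p_*\m E(m)$, with $m\gg\ell\gg0$ \cite[Theorems 3.8 and 4.7]{Si1}, \cite[\S6]{Si2}. As for any GIT quotient \cite[Theorem 1.10]{GIT}, the sheaf $(q_*\lambda^{\nu})^{SL(V)}$ is an $S$-ample line bundle for a suitable $\nu>0$.
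\item[(S2)] For $G=GL_n$, the morphism $h$ is proper \cite[Theorem 6.11]{Si2}.
\item[(S3)] A closed embedding $G\subseteq GL_n$ induces a finite morphism $\iota:M(G)\to M(GL_n)$ \cite[Corollaries 9.15 and 9.19]{Si2}.
\end{enumerate}

\subsection{Properness and $\Gm$-linearization}\label{linearization}$\;$

The next two observations are made in \cite[\S2.2, \S3.3]{dC}. We include the proof.

\begin{pr}\label{input} {\rm ({\bf The input from Higgs bundles})}
The morphism $h$ is proper, and $M$ carries a $\Gm$-linearized $h$-ample line bundle $L$.
\end{pr}

\begin{proof}
Let $G=GL_n$. The group $SL(V)\times\Gm$ acts on $Q$, the first factor through $\alpha$ and the second through $\varphi$. Neither factor changes $\m E$, and $\lambda$ is built functorially from $\m E$ alone. Hence $\lambda$ is linearized for the product, and $L=(q_*\lambda^\nu)^{SL(V)}$ is $\Gm$-linearized. It is $S$-ample, hence $h$-ample.

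In general, embed $G$ in $GL_n$ and pull $L$ back by the finite equivariant morphism $\iota$. The coefficients of the characteristic polynomial restrict to elements of $\mathbb C[\mathfrak g]^G$. Therefore the proper morphism $M(G)\to M(GL_n)\to A(GL_n)$ factors as $h$ followed by a separated morphism $A(G)\to A(GL_n)$. So $h$ is proper.
\end{proof}

\section{The projective compactification}\label{compactification}

We remain in Set-up \ref{setup}. The proof uses nothing about $M$ beyond Proposition \ref{input}, so it applies to any variant of the moduli space for which that proposition holds. It also applies with $M=A$ and $L=\m O_A$.

\subsection{The statement}\label{statement}$\;$

\begin{tm}\label{main} {\rm ({\bf Compactification of the Hitchin morphism}, \cite{dC})}
There is a diagram of $S$-varieties
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
Z\ar[r]^-a\ar[d]^-h&\ov M\ar[d]^-h&M\ar[l]_-b\ar[d]^-h\\
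W\ar[r]^-a&\ov A&A\ar[l]_-b
}}
\end{equation}
with Cartesian squares (the left one up to nilpotents; see Remark \ref{nilp}) and with the following properties.
\begin{enumerate}
\item $\ov M$, $\ov A$, $Z$ and $W$ are projective over $S$.
\item The three morphisms $h$ are projective.
\item The diagram is $\Gm$-equivariant over $S$, and $\Gm$ acts trivially on $Z$ and $W$.
\item In each row, $a$ is a closed embedding and $b$ is the complementary open embedding. The subvarieties $Z$ and $W$ are the supports of effective Cartier divisors, which restrict to effective Cartier divisors on the fibers over $S$.
\item Each fiber of $\ov A/S$ is equivariantly isomorphic to a weighted projective space.
\item Suppose that $M$ and $A$ are smooth over $S$.
\begin{enumerate}
\item The fibers of $\ov M$, $\ov A$, $Z$ and $W$ over $S$ are orbifolds. If $S$ is nonsingular, these four varieties are orbifolds as well.
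\item There are smooth projective $S$-varieties $\w Z$ and $\w{\ov M}$, with $S$-morphisms $r:\w Z\to Z$ and $r:\w{\ov M}\to\ov M$ that are birational on every fiber over $S$. The second one is an isomorphism over $M$, and $\w{\ov M}\setminus M$ is a divisor with simple normal crossings over $S$.
\end{enumerate}
\end{enumerate}
\end{tm}

\begin{rmk}\label{earlier} ({\bf Earlier work and borrowed ideas})
Compactifying by a $\Gm$-quotient is Simpson's idea \cite{Si3}. For Higgs bundles on a curve see \cite{Ha} and \cite[\S1.2]{HV}, and compare with the algebraic cuts of \cite{EG}. Schmitt \cite{Sc} gives a modular compactification for Hitchin pairs. The closest work is \cite{dC}, whose method is extended to other base rings in \cite{dCZ}.

Forming a quotient as a Proj of invariants over a quotient of the base is the principle of relative GIT. Formula (\ref{defM}) is an instance of the quotient in \cite[Theorem 1.1]{HHJ}. We do not use that theorem, since in our case the formula can be analyzed by hand.

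The name ``Seifert'' and the slice $\{u=1\}$ in \S\ref{slice} follow Koll\'ar \cite[\S2]{Ko}, who works over a field. Resolving cyclic quotient singularities by induction on the order of the group, trading $\mu_d$ with weights $a_i$ for the groups $\mu_{a_i}$, goes back to Fujiki \cite{Fu}; see \cite{NP} for the analogous problem for circle actions. Locally, our step is a weighted blow-up presented as a $\Gm$-quotient, in the manner of W\l odarczyk \cite{Wl}. What we add is the coordinate-free description (\ref{trunc}) of this step, which removes all gluing and works over any base $S$.
\end{rmk}

\subsection{Construction of the compactification}\label{construction}$\;$

The construction commutes with restriction to open subsets of $S$, so we write the formulas for $S$ affine and treat $\m A$ as a ring. With $L$ as in Proposition \ref{input}, set
\[
R=\m A\oplus\bigoplus_{k>0}H^0(M,L^k).
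\]
This ring has two gradings: the \emph{degree} $k$, and the weight given by the linearization. By (F3), it is finitely generated, and $M$ is its Proj with respect to the degree.

Adjoin a variable $z$ of degree $0$ and weight $1$. Let $\ov A=\Proj\m A[z]$, formed with respect to the weight. The weight-graded $\m A[z]$-algebra $R[z]$ defines a quasi-coherent algebra $\m R$ on $\ov A$, which is still graded by the degree. We set
\begin{equation}\label{defM}
\ov M=\Proj_{\ov A}\m R,\qquad\text{where}\quad \m R(D_+(f))=R[z]_{(f)}.
\end{equation}
Setting $z=1$ identifies $\m A[z]_{(z)}$ with $\m A$ and $R[z]_{(z)}$ with $R$. So the restriction of $\ov M\to\ov A$ to $D_+(z)$ is $h:M\to A$. Setting $z=0$, that is, repeating the construction with $\m A$ and $R$ in place of $\m A[z]$ and $R[z]$, gives closed subvarieties $W\subseteq\ov A$ and $Z\subseteq\ov M$ and a morphism $Z\to W$. This defines the diagram (\ref{diagram}), and its right square is Cartesian. When $M=A$ and $L=\m O_A$, the two rows coincide.

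Let $U\subseteq M\times\mathbb A^1$ be the complement of $h^{-1}(o)\times\{0\}$, where $o$ is the zero section of $A/S$ and $z$ is the coordinate on $\mathbb A^1$.

\begin{lm}\label{charts} {\rm ({\bf Affine charts})}
For $\sigma\in R$ bihomogeneous of positive degree, and $f\in\m A[z]$ homogeneous of positive weight, let $B=\m O(M_\sigma)[z]_f$, where $M_\sigma=\{\sigma\neq0\}$. Then the $\Spec B_0$ form an open cover of $\ov M$, in which $Z$ is given by the ideals $(zB)_0$. The maps $\Spec B\to\Spec B_0$ are the restrictions over these charts of an affine morphism $\pi:U\to\ov M$.
\end{lm}

\begin{proof}
Fix $f$, of weight $d$. If $\sigma$ has weight $w$, put $\sigma'=\sigma^d/f^w\in R[z]_{(f)}$. The positive degree part of $R[z]_{(f)}$ is spanned by elements $\sigma z^i/f^j$ with $w+i=jd$, and
\[
(\sigma z^i/f^j)^d=\sigma'\cdot(z^d/f)^i.
\]
So the $D_+(\sigma')$ cover $\Proj R[z]_{(f)}$. The coordinate ring of $D_+(\sigma')$ is the part of $R[z]_{f\sigma}$ of degree and weight zero, which is $B_0$. The same computation with $z=0$ gives $(B/zB)_0$.

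The open sets $\Proj R[z]_f=\{f\neq0\}$ cover $U$, and each is covered by the $D_+(\sigma)=\Spec B$. Hence the inclusions $R[z]_{(f)}\subseteq R[z]_f$ induce a morphism $\pi$ on all of $U$, with $\pi^{-1}(D_+(\sigma'))=\Spec B$.
\end{proof}

Parts (1)--(5) of Theorem \ref{main} need nothing further; see \S\ref{proof}. The next two subsections serve part (6).

\subsection{Homogeneous coordinates for $\Gm$-quotients}\label{slice}$\;$

\begin{defi}\label{seifert}
A \emph{Seifert fibration} is an affine morphism of $S$-varieties $\pi:U=\Spec_Y\m B\to Y$ such that $U$ is smooth over $S$, the algebra $\m B$ is $\mathbb Z$-graded with $\m B_0=\m O_Y$, and near every $y\in Y$ the algebra $\m B$ has a homogeneous unit of positive weight. The least such weight is the \emph{order} of $y$. We write $Y^\circ$ for the open set of points of order one. A \emph{boundary} is a finite, possibly empty, family $D=(D_i)$ of $\Gm$-invariant divisors on $U$ with simple normal crossings over $S$.
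\end{defi}

The order is bounded because $Y$ is quasi-compact. The morphism $\pi$ is surjective because $\m O_Y$ is a direct summand of $\m B$.

\begin{lm}\label{local} {\rm ({\bf Local model})}
Let $\pi$ be a Seifert fibration with boundary $D$, and let $y\in Y$ have order $e$. After shrinking $Y$ and $S$ to affine neighborhoods of $y$ and of its image, $B=\m O(U)$ contains a unit $u$ of weight $-e$ and elements $x_1,\dots,x_n$ of weights $0\leq a_i<e$ with the following properties.
\begin{enumerate}
\item $N=\{u=1\}\subseteq U$ is smooth over $S$, and $Y=N/\mu_e$.
\item Let $P=\m O(S)[x_1,\dots,x_n,u^{\pm1}]$ be the ring on indeterminates with these weights. Then $P_0\to B_0$ is \'etale and $B=B_0\otimes_{P_0}P$.
\item The nonempty $D_i$ are defined by distinct members of $x_1,\dots,x_n$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose any unit $u$ of weight $-e$. The action map $\Gm\times N\to U$ is the base change of $t\mapsto t^{-e}$ along $u:U\to\Gm$, so it is \'etale. Hence $N$ is smooth over $S$, and the $D_i\cap N$ have simple normal crossings over $S$. As a $\mathbb Z/e$-graded $B_0$-module,
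\[
\m O(N)=B/(u-1)=B_0\oplus B_1\oplus\dots\oplus B_{e-1}.
\]
This proves (1), and $N\to Y$ is finite by (F1).

If $c\in B_j$ with $0<j<e$, then $c$ is not a unit near $y$, so the function $c^eu^j\in B_0$ vanishes at $y$. Thus $N$ has a single point $p$ over $y$, with the homogeneous ideal $\mathfrak m_p=\mathfrak m_y\oplus B_1\oplus\dots\oplus B_{e-1}$. In particular, every neighborhood of $p$ contains the preimage of a neighborhood of $y$.

The ideal of $D_i\cap N$ is homogeneous and locally principal, so by Nakayama's lemma one of its homogeneous elements generates it at $p$. Homogeneous ideals of $B$ correspond bijectively to those of $B/(u-1)$. So, after shrinking $Y$, each $D_i$ is either empty or defined by a homogeneous element of $\mathfrak m_p$. Complete these equations to homogeneous elements $x_1,\dots,x_n\in\mathfrak m_p$ that give a basis of the cotangent space at $p$ of the fiber of $N/S$. This gives (3).

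The $x_i$ are \'etale coordinates on $N/S$ at $p$. So $P/(u-1)\to B/(u-1)$ induces an isomorphism of the complete local rings at $p$ and at its image. Each of these two points is fixed by $\mu_e$, hence is alone in its fiber over the quotient. The isomorphism is therefore the direct sum of the maps
\[
\widehat{P_j}\longrightarrow\widehat{B_j},\qquad 0\leq j<e,
\]
where we complete at $y$ and at its image in $\Spec P_0$. The case $j=0$ says that $P_0\to B_0$ is \'etale at $y$. The other cases then say that the maps of finite $B_0$-modules $B_0\otimes_{P_0}P_j\to B_j$ are isomorphisms near $y$. Multiplying by powers of $u$ gives the same for all $j\in\mathbb Z$, and (2) follows.
\end{proof}

We call $\pi$ \emph{effective} if $\pi^{-1}(Y^\circ)$ is $S$-dense in $U$. Then $Y^\circ$ is $S$-dense in $Y$.

\begin{cor}\label{effective}
Every Seifert fibration becomes effective after its weights are divided by a suitable locally constant positive integer.
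\end{cor}

\begin{proof}
In a chart of Lemma \ref{local}, let $g=\gcd(e,a_1,\dots,a_n)$. If $g\nmid j$, then $B_j=0$. If $g\mid j$, then $P_j$ contains a monomial, and by flatness multiplication by it embeds $B_0$ in $B_j$. So $g$ can be read off from any stalk of $\m B$ in the chart, and it is a locally constant function on $Y$. After we divide the weights by $g$, some monomial has weight one. It is a unit over the open subset of $Y$ where no $x_i^eu^{a_i}$ vanishes. Hence $\pi^{-1}(Y^\circ)$ contains $\{x_1\cdots x_n\neq0\}$, which is $S$-dense because $x_1,\dots,x_n,u$ are \'etale coordinates on $U/S$.
\end{proof}

\subsection{Resolution over $S$ by truncation}\label{resolution}$\;$

\begin{pr}\label{resolve} {\rm ({\bf Simultaneous resolution})}
Let $\pi:U\to Y$ be an effective Seifert fibration with boundary $D$. There are a smooth $S$-variety $\w Y$ and a projective morphism $r:\w Y\to Y$ such that:
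\begin{enumerate}
\item $r$ is an isomorphism over $Y^\circ$, and $r^{-1}(Y^\circ)$ is $S$-dense in $\w Y$;
\item if $U\setminus\bigcup D_i=\pi^{-1}(Y^*)$ for an open set $Y^*\subseteq Y^\circ$, then $\w Y\setminus r^{-1}(Y^*)$ is a divisor with simple normal crossings over $S$.
\end{enumerate}
\end{pr}

\begin{proof}
We use induction on the largest order $d$ of a point of $Y$. If $d=1$, then in Lemma \ref{local} we have $P_0=\m O(S)[x_1,\dots,x_n]$. So $Y$ is smooth over $S$, the $D_i$ descend to divisors with simple normal crossings over $S$, and we take $\w Y=Y$.

Let $d>1$. Define
\begin{equation}\label{trunc}
\m B'=\m O_Y[\,\m B_j: j<d\,]\subseteq\m B,\qquad Y'=\Proj_Y\m B'_{\geq0}.
\end{equation}
Let $U'\subseteq\Spec_Y\m B'$ be the complement of the zero locus of $\m B'_{>0}$. The natural morphism $\pi':U'\to Y'$ is affine: over $D_+(c)$, for $c$ of positive weight, it is $\Spec\m B'_c\to\Spec\m B'_{(c)}$. Let $E\subseteq U'$ be defined by the ideal generated by $\m B'_{<0}$. If $\m I_i\subseteq\m B$ is the ideal of $D_i$, let $D_i'\subseteq U'$ be defined by $\m I_i\cap\m B'$. We compute these objects locally on $Y$.

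\emph{Near a point of order $e<d$.} The algebra $\m B$ is generated by $\m B_0,\dots,\m B_{e-1}$ and $u^{\pm1}$, all of weight less than $d$. So $\m B'=\m B$. Since $u^{\pm1}$ are units, $U'=U$, $Y'=Y$, $D_i'=D_i$, and $E$ is empty.

\emph{Near a point of order $d$.} Use Lemma \ref{local}. The $x_i$ and $u$ have weight less than $d$, whereas a monomial of $P$ involving a negative power of $u$ has weight at least $d$. So the $P_j$ with $j<d$ generate exactly $\m O(S)[x_1,\dots,x_n,u]$. Since $B_0$ is flat over $P_0$, we get
\[
B'=B_0\otimes_{P_0}\m O(S)[x_1,\dots,x_n,u].
\]
Thus $x_1,\dots,x_n,u$ are \'etale coordinates on $\Spec B'$ over $S$. By flatness again, the ideals above can be computed in the polynomial ring, and we find
\[
U=\{u\neq0\},\qquad U'=\bigcup_{a_i>0}\{x_i\neq0\},\qquad E=\{u=0\}\cap U',
\]
while $D_i'$ is defined by the same coordinate as $D_i$. On the chart $\{x_i\neq0\}$ of $U'$, the function $x_i$ is a unit of weight $0<a_i<d$.

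It follows that $\m B'$ is of finite type, so that $Y'\to Y$ is projective by (F1) and (F2). It also follows that $\pi'$ is a Seifert fibration with all orders less than $d$, that the $D_i'$ and $E$ form a boundary, and that nothing has changed over $Y^\circ$. We have open inclusions
\[
\pi^{-1}(Y^\circ)\subseteq U'\setminus E\subseteq U,
\]
and $U'\setminus E$ is $S$-dense in $U'$. So $\pi^{-1}(Y^\circ)$ is $S$-dense in $U'$. Hence $\pi'$ is effective and $Y^\circ$ is $S$-dense in $Y'^\circ$. In the situation of (2), the same inclusions show that the complement of the new boundary is $\pi^{-1}(Y^*)=\pi'^{-1}(Y^*)$.

The induction hypothesis, applied to $\pi'$ and its boundary, gives $\w Y\to Y'$. Its composition with $Y'\to Y$ is the required $r$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}$\;$

\begin{proof}
We take the diagram constructed in \S\ref{construction}.

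\emph{Parts (1) and (2).} The algebra $\m R$ is of finite type by (F1), and its degree zero part is $\m O_{\ov A}$. By (F2), both $\ov M\to\ov A$ and $\ov A\to S$ are projective. The other assertions follow by composition and restriction.

\emph{Part (3).} Let $t\in\Gm$ act on $\m A[z]$ and $R[z]$ by fixing $\m A$ and $R$ and sending $z$ to $t^{-1}z$. This preserves degree and weight, so it defines an action on the whole diagram over $S$. The action is trivial modulo $z$, hence on $Z$ and $W$. Over $D_+(z)$, an element $c\in R$ of weight $w$ corresponds to $c/z^w$, which is multiplied by $t^w$. So we recover the given actions on $M$ and $A$.

\emph{Part (4).} Let $\delta>0$ be a common multiple of the $d_j$. The $D_+(f)$ with $f$ of weight $\delta$ cover $\ov A$, and the functions $z^\delta/f$ differ by units on overlaps. In a chart of Lemma \ref{charts}, $z^\delta/f$ is not a zero divisor in $B=\m O(M_\sigma)[z]_f$, hence not in $B_0$. This remains so after any base change on $S$, since such a base change preserves the form of $B$ and commutes with taking $B_0$. So these functions define an effective Cartier divisor on $\ov M$ and on each of its fibers over $S$.

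The support of this divisor is $Z$. Indeed, $z^\delta/f$ lies in $(zB)_0$, and every $zc$ with $c\in B_{-1}$ satisfies $(zc)^\delta=(z^\delta/f)(fc^\delta)$, where $fc^\delta\in B_0$. The case $M=A$ gives the same statement for $W$, which is the complement of $D_+(z)=A$. As the divisor on $\ov M$ is the pull-back of the one on $\ov A$, we have $Z=h^{-1}(W)=\ov M\setminus M$ as sets. This proves (4), and also that the left square is Cartesian up to nilpotents.

\emph{Part (5).} The fiber $\ov A_s$ is the Proj of $\Sym(\bigoplus_j\m Q_j\otimes\mathbb C(s))[z]$. A choice of bases makes this a polynomial ring with positive weights, on which $\Gm$ acts by scaling $z$.

\emph{Part (6).} Now $U\subseteq M\times\mathbb A^1$ and its divisor $D=\{z=0\}=M\setminus h^{-1}(o)$ are smooth over $S$. By Lemma \ref{charts}, $U\to\ov M$ and $D\to Z$ are Seifert fibrations, with $f$ as the unit of positive weight. The case $M=A$ gives Seifert fibrations over $\ov A$ and $W$.

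By Lemma \ref{local}.(1), each of the four varieties is locally $N/\mu_e$ with $N$ smooth over $S$. Its fiber over $s$ is locally $N_s/\mu_e$, because taking $\mu_e$-invariants commutes with base change. If $S$ is nonsingular, so is $N$. This proves (a).

For (b), note that $z$ is a unit of weight one on the $S$-dense open set $U\setminus D=\pi^{-1}(M)$. So Proposition \ref{resolve} applies to $U\to\ov M$, with boundary $D$ and $Y^*=M$, and gives $\w{\ov M}$. By Corollary \ref{effective}, it also applies to $D\to Z$, with rescaled weights and empty boundary, and gives $\w Z$. Both are smooth over $S$, and projective over $S$ by part (1). In both cases $r$ is an isomorphism between $S$-dense open subsets, so it is birational on every fiber.
\end{proof}

\subsection{Comparison with de Cataldo's compactification}\label{comparison}$\;$

By Lemma \ref{charts}, and with no smoothness assumption, $\pi:U\to\ov M$ is a good quotient by $\Gm$. The stabilizers are finite, because $f$ is a unit of positive weight, so the quotient is geometric. Thus $\ov M=U/\Gm$ and $Z=(M\setminus h^{-1}(o))/\Gm$, and likewise for $\ov A$ and $W$. These are the varieties of \cite[\S3.4]{dC}.

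\begin{rmk}\label{nilp} ({\bf Nilpotents in the left square})
In \cite{dC} the diagram is simply called Cartesian. One can make it so as a diagram of schemes by replacing $Z$ with its nilpotent thickening $h^{-1}(W)$. The triviality of the action in (3), and part (6), must then still be read on the original $Z$. In general, no choice of compactification gives a Cartesian square and a trivial action on the same scheme, as the following example shows.

Let $S$ be a point, $X$ a curve of genus at least two, and $G=SL_2$. Suppose that a diagram (\ref{diagram}) satisfies (1)--(5), with $Z=h^{-1}(W)$ as schemes and with trivial action on this scheme. The involution $\tau=-1\in\Gm$ acts trivially on $A=H^0(X,K_X^2)$, hence on the integral variety $\ov A$. For $p\in Z$, it acts trivially on the kernel and on the target of $T_p\ov M\to T_{h(p)}\ov A$. Having finite order, $\tau$ acts trivially on $T_p\ov M$, and therefore on a neighborhood of $p$.

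Now let $\xi\in M$ be the polystable Higgs bundle $(F,\omega)\oplus(F^{-1},-\omega)$, where $\omega$ is a nonzero one-form and $F$ is a line bundle of degree zero with $F^2\not\simeq\m O_X$. Since $h(\xi)\neq0$, the limit of $t\cdot\xi$ as $t\to\infty$ lies in $Z$. So $\tau$ fixes some $t\cdot\xi$, and hence $\xi$. This is absurd, because $(F,-\omega)$ is isomorphic to neither summand of $\xi$.
\end{rmk}

\end{document}
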